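# Model Glass with a Facilitated Dynamics at Finite Size: the Effective Temperature up to Exponentially Long Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The aging of the Leuzzi–Nieuwenhuizen fragile glass is solved for a large but finite number $N$ of oscillators, below the Kauzmann temperature and for Vogel–Fulcher exponent $\gamma>1$. The known solution takes $N\to\infty$ before the age $t$ becomes large. We prove that its relaxation law, and the local fluctuation-dissipation relation at the thermodynamic effective temperature, hold for all ages with $1\ll\log t\ll N$. This range is sharp. For $\log t$ proportional to $N$, up to an explicit threshold, we derive the laws that replace them. There the different definitions of effective temperature give different values.

## 1. Introduction

We study at finite size the harmonic oscillator–spherical spin glass of [1–3], which extends the oscillator model of [4]. It has a Kauzmann transition, a Vogel–Fulcher law with exponent $\gamma$, and logarithmic aging. The central result of [1,2] is that, for $\gamma>1$, the effective temperature $T_e$ conjugate to the configurational entropy is also the one measured by the fluctuation-dissipation (FD) ratio.

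That result is obtained by sending $N\to\infty$ first. The same order of limits is used in later work on this model [5,6] and on anharmonic and disordered oscillators [7,8]. For independent oscillators and a constant step size, the limit has been proved on time intervals that do not depend on $N$ [9]. It was noted in [2] that the opposite order would give a different dynamics. We know of no solution for ages that grow with $N$.

We have two goals. The first is to find how long the thermodynamic description survives in a finite system. Corrections are strongly amplified here, since the acceptance rate depends exponentially on a variable that diverges during aging. Once $\log t\gg N^{\gamma/(1+\gamma)}$, a single move changes that rate by a large factor. We show that the description nevertheless holds as long as $\log t\ll N$.

The second goal is to find what replaces it. For $\log t$ of order $N$ we obtain a new relaxation law, equation (17), and a new FD relation, equation (29). The equal-time FD temperature then lies below $T_e$, while the one given by the total response lies above it.

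Section 2 recalls the model, and section 3 solves one Monte Carlo move at finite $N$. Section 4 treats one-time observables, section 5 the equal-time FD temperature, and section 6 the two-time functions.

## 2. The model and its statics

### 2.1 Hamiltonian and constraint

After the fast spins are integrated out, the oscillators $x_1,\dots,x_N$ have the Hamiltonian $Nh$, with [1]

$$h=\frac K2m_2-Hm_1-w+\frac T2\log\frac{w+T/2}{T},\qquad w^2=J^2m_2+2JLm_1+L^2+\frac{T^2}4 .\tag{1}$$

Here $m_k=N^{-1}\sum_ix_i^k$, and $T=1/\beta>0$ is the bath temperature. We write $m=m_1$, $v=m_2-m_1^2$ and $u_i=x_i-m$, so that $|\mathbf u|^2=Nv$. The constraint is $\mu_2\equiv v-m_0>0$, with $m_0>0$.

Put $\tilde K=K-J^2/(w+T/2)$, $\tilde H=H+JL/(w+T/2)$ and $\mu_1=\tilde H/\tilde K-m$. In the variables $(m,v)$,

$$\partial_vh=\tilde K/2,\qquad \phi\equiv-\partial_mh=\tilde K\mu_1,\qquad \hat K\equiv\partial_m^2h\ge\tilde K .$$

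The function $h$ is convex in $(m_1,m_2)$. Indeed, $w^2$ is affine in these variables, and the derivative of the last two terms of (1) with respect to $w^2$ is $-1/(2w+T)$, which increases.

### 2.2 Statics below the Kauzmann temperature

The thermodynamic effective temperature of [1] is $T_e=\tilde Kv$. Below the Kauzmann temperature the static solution has $\mu_1=\mu_2=0$. We mark values at this point by a star. There

$$T_*\equiv\tilde K_*m_0>T .$$

We assume this inequality and $\gamma>1$ throughout. The parameters $K,H,J,L$ are otherwise arbitrary.

## 3. Facilitated Monte Carlo dynamics at finite $N$

### 3.1 Definitions

A proposal adds $r_i/\sqrt N$ to every $x_i$. The $r_i$ are independent centred Gaussians of variance

$$\Delta^2=8v\Gamma,\qquad \Gamma=(B/\mu_2)^\gamma .$$

If $Nh$ changes by $\xi$, the proposal is accepted with probability $W(\xi)=\min(1,e^{-\beta\xi})$. Proposals arrive at Poisson rate $N$. Those that violate the constraint are rejected, and so are those with $m_2>N$. This distant cutoff serves only to bound rare histories in section 6.

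The finite size enters through $g=\Gamma/N$ and the functions

$$\kappa(g)=\sqrt{1+16g^2}-4g,\qquad \Phi(g)=-\frac12\log\kappa-\frac{1-\kappa}{2(1+\kappa)} .\tag{2}$$

They satisfy $8g=(1-\kappa^2)/\kappa$ and $\Phi'=4\kappa/(1+\kappa)^2$. Thus $\Phi$ increases, $\Phi(g)<g$ for $g>0$, and $\Phi(g)=g+O(g^3)$. We also set

$$p=\frac1{T_e(1+\kappa)},\qquad q=\beta-p,\qquad \bar\xi=\frac1p-\frac1q .\tag{3}$$

At $T_e=T_*$ one has $q>p$ exactly when $\Phi(g)<\sigma_*$, where

$$\sigma_*=\frac12\log\frac{T_*}{2T-T_*}-\frac{T_*-T}{2T}\quad(T_*<2T),\qquad \sigma_*=\infty\quad(T_*\ge2T).\tag{4}$$

We fix $\sigma<\sigma_*$ and consider ages $t\le e^{\sigma N}$. Choose $g_1$ with $\sigma<\Phi(g_1)<\sigma_*$. Let $\omega=\min(1/\gamma,1-1/\gamma)$, and fix any $\eta>0$ that is sufficiently small compared with $\omega$. The *aging region* $\mathcal A$ consists of the states near the starred point with

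$$\Gamma_0\le\Gamma\le g_1N,\qquad |\phi|\le\Gamma^{\eta-1/2}.$$

The constants in $O(\cdot)$, $\lesssim$ and $\asymp$, and the small constants $c>0$, do not depend on $N$, $\Gamma_0$ or time. We take $\Gamma_0$ large, and then $N$ large. On $\mathcal A$, both $p$ and $q-p$ are bounded away from zero, and $1-\kappa\asymp g$.

The initial $(m,v)$ is any $N$-independent state of $\mathcal A$ with $\Gamma\ge4\Gamma_0$ and $|\mu_1|\le\Gamma^{-1/2}$. The $N=\infty$ aging solution has $\mu_1=O(1/\Gamma)$ [2], so this amounts to starting the clock once aging has set in.

### 3.2 The proposed move

Let a proposal change $Nm$ by $y$ and $Nv$ by $z$, and put $v'=v+z/N$. The two changes are independent, and $y$ is Gaussian with variance $\Delta^2$. The vector $\mathbf u$ receives an isotropic Gaussian kick in $N-1$ dimensions, of variance $8vg$ per component. Hence $z$ has the density

$$f(z)\propto v'^{\,j/2}e^{-Nv'/(16vg)}I_j(a),\qquad j=\frac{N-3}2,\quad a=\frac N{8g}\sqrt{\frac{v'}v},$$

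where $I_j$ is the modified Bessel function. Given $y$ and $z$, the direction of $\mathbf u'$ has weight $e^{a\cos\vartheta}$, with $\vartheta$ its angle to $\mathbf u$. Therefore

$$\mathbb E[\mathbf u'\mid y,z]=\sqrt{v'/v}\;\hat\kappa\,\mathbf u,\qquad \hat\kappa=I_{j+1}(a)/I_j(a).\tag{5}$$

Acceptance depends only on $y$ and $z$, so (5) also holds for accepted moves.

We use two known facts, valid for $j\ge0$ and $a>0$. The ratio $\hat\kappa/a$ decreases in $a$ [10], and [11]

$$\frac a{j+1+\sqrt{a^2+(j+1)^2}}\le\hat\kappa\le\frac a{j+\frac12+\sqrt{a^2+(j+\frac12)^2}} .\tag{6}$$

These bounds equal $\kappa\big((N-1)/8a\big)$ and $\kappa\big((N-2)/8a\big)$. On $\mathcal A$, for $|z|\le Nv/2$, they give

$$\hat\kappa=\kappa(g)+O\big(g(1+|z|)/N\big).\tag{7}$$

Differentiating $f$, we find

$$(\log f)'=\frac j{Nv'}-\frac{1-\sqrt{v/v'}\,\hat\kappa}{16vg}.$$

This decreases in $z$, so $f$ is log-concave. By (7), its value at $z=0$ is $\theta=p\tilde K/2+O(1/N)$, and

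$$f(z)\le f(0)e^{\theta z}\ \ \text{for all }z,\qquad f(z)=f(0)e^{\theta z+O((1+z^2)/\Gamma)}\ \ \text{for }|z|\le Nv/2.\tag{8}$$

To find $f(0)$, note that $1+16\theta vg=1/\kappa+O(1/N)$. A Gaussian integral over the kick gives

$$\int f(z)e^{-\theta z}dz=(1+16\theta vg)^{-\frac{N-1}2}\exp\frac{16N\theta^2v^2g}{1+16\theta vg}=e^{-N\Phi(g)+O(1)} .$$

The integrand is maximal at $z=0$ and is comparable to $f(0)$ for $|z|\le1$. Once normalized, it is the law of $z$ for a Gaussian $\mathbf u'$ with mean of norm $O(\sqrt N)$ and variance $O(g)$ per component, so its variance is $O(\Gamma)$. By Chebyshev's inequality the integral lies between $cf(0)$ and $O(\sqrt\Gamma)f(0)$. Thus

$$\log f(0)=-N\Phi(g)+O(\log\Gamma).\tag{9}$$

### 3.3 The accepted move

Convexity of $h$ gives

$$\xi\ge X\equiv\frac{\tilde K}2z-\phi y+\frac{\tilde Ky^2}{2N}.$$

We measure the size of a move by $Y=y^2/\Gamma+|X|$. On $\mathcal A$ we have $|z|\lesssim Y+\Gamma^{2\eta}$. Let $\mathcal N(y)$ be the density of $y$. By (8) and $q>p$, the weight of an accepted move obeys

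$$\mathcal N(y)f(z)W(\xi)\le f(0)\,\mathcal N(y)\,e^{p\phi y-p|X|+O(|z|/N)} .\tag{10}$$

Moves in the window $Y\le\Gamma^{3\eta}$ respect the constraint, because $N\mu_2\gtrsim\Gamma^{1-1/\gamma}$. Put

$$\delta=\Gamma^{6\eta}\big(1/\Gamma+\sqrt\Gamma/N\big).$$

In the window, Taylor expansion gives

$$\xi=\frac{\tilde K}2z-\phi y+\frac{\hat Ky^2}{2N}+O(\delta),\qquad \partial_z\xi=\frac{\tilde K}2+O(\delta).$$

By (8), the weight per unit $d\xi\,dy$ is there

$$\frac{2f(0)}{\tilde K}\;e^{p\xi}W(\xi)\;\mathcal N(y)\,e^{p\phi y-p\hat Ky^2/2N}\,[1+O(\delta)] .\tag{11}$$

The leading term factorizes. After normalization, it says that $\xi$ has the density

$$\pi(\xi)=\frac{pq}\beta\,e^{p\xi}\,W(\xi),\tag{12}$$

and that $y$ is an independent Gaussian of mean $\bar y=p\phi\alpha\Delta^2$ and variance $\alpha\Delta^2$, where

$$\alpha=(1+8p\hat Kvg)^{-1}.\tag{13}$$

The density $\pi$ has mean $-\bar\xi<0$ and gives probability $p/\beta$ to $\xi>0$. For $g=0$ it is the law found in [2].

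The window contains the set $y^2/\Gamma+|\xi|\le c\Gamma^{3\eta}$, and $\bar y=O(\Gamma^{1/2+\eta})$. So the product law has mass at most $e^{-c\Gamma^{3\eta}}$ outside it. In particular, (11) shows that the acceptance probability $A$ is at least $cf(0)$. On the other hand, the integral of (10) against $e^{cY}$ is at most $f(0)e^{O(\Gamma^{2\eta})}$. We conclude that, uniformly on $\mathcal A$,

$$\log A=-N\Phi(g)+O(\Gamma^{2\eta}),\qquad \mathrm{Prob}(Y>s\mid\text{accepted})\le e^{-cs}\quad(s\ge\Gamma^{3\eta}),\tag{14}$$

and that inside the window the accepted move has the product density up to a factor $1+O(\delta)$.

## 4. One-time observables

From now on $k$ counts accepted moves, and $\nu(t)$ is their number up to time $t$. An event is called *typical* if it fails with probability at most $e^{-N^c}$.

### 4.1 The sequence of accepted states

We show that the system typically stays in $\mathcal A$ until $\Gamma$ exceeds $g_1N$. Stop the sequence when it leaves $\mathcal A$. By (14), the first $O(N)$ moves typically have $Y\le N^{4\eta}$, and we truncate the increments there. Then $|\xi|+|z|\lesssim Y+\Gamma^{2\eta}\lesssim N^{4\eta}$.

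Let $h_{\min}(v)$ be the local minimum of $h$ over $m$. We have

$$h=h_{\min}(v)+\frac{\phi^2}{2\hat K}+O(|\phi|^3),\qquad h_{\min}'=\frac{\tilde K_*}2+O(\mu_2).\tag{15}$$

On $\mathcal A$ the excess energy is therefore

$$E\equiv N(h-h_*)=\tfrac12\tilde K_*N\mu_2\,[1+O(\Gamma^{2\eta-\omega})]\gtrsim N^\omega .$$

Its increments have conditional mean $-\bar\xi+O(\delta\Gamma^{3\eta})$. By Azuma's inequality and a union bound, typically

$$c(k-i)-N^{9\eta}\le E_i-E_k\le (k-i)/c+N^{9\eta}\qquad\text{for all }i<k .$$

This has three consequences.

1. The sequence leaves $\mathcal A$ within $O(N)$ moves.
2. For $i<k$ we have $\Gamma_i\le\Gamma_k[1+O(\Gamma_k^{9\eta-\omega})]\le2\Gamma_k$. So it does not leave through $\Gamma=\Gamma_0$.
3. For small $\varepsilon$ and large $\Gamma_k$, state $k$ is preceded by $\lfloor\varepsilon E_k\rfloor$ consecutive states with $\Gamma_i\ge(1-O(\varepsilon))\Gamma_k$.

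It remains to exclude an exit through the bound on $\phi$. We use an exponential drift argument of the kind in [12]. One move gives

$$\phi'=\alpha\phi-\hat K(y-\bar y)/N+O\big((Y+\Gamma^{2\eta})/N\big),\tag{16}$$

with $1-\alpha\asymp g$. It changes $\Gamma$ by the small relative amount $O(g|z|\Gamma^{1/\gamma-1})$. Hence $\psi=\phi\,\Gamma^{1/2-\eta}$ obeys

$$\psi'=\alpha\psi+(1-\alpha)\rho,\qquad |\rho|\lesssim\Gamma^{-\eta}\frac{|y-\bar y|}{\sqrt\Gamma}+\Gamma^{-\omega}(Y+\Gamma^{2\eta}).$$

The conditional mean of $e^{\Gamma^\eta|\rho|}$ is bounded. Inside the window this follows from the Gaussian law of $y$. Outside it, $\Gamma^\eta|\rho|=o(Y)$ and (14) applies. In particular, the mean is at most $e^{\Gamma^\eta/2}$.

Put $Z=\exp[N^{\eta/2}(|\psi|-\frac12)]$, which is initially at most one. Since $N^{\eta/2}(1-\alpha)\le\Gamma^\eta$, Jensen's inequality gives

$$\mathbb E[Z'\mid\text{past}]\le Z^\alpha\le1+Z .$$

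By optional stopping, $|\psi|$ exceeds one within $O(N)$ moves with probability $O(N)\exp(-N^{\eta/2}/2)$. This proves the claim.

### 4.2 The relaxation law

The time spent in state $k$ is $\tau_k/(NA_k)$, where the $\tau_k$ are independent unit exponentials. Typically every block of $l\ge N^\eta$ consecutive $\tau_k$ has sum between $l/2$ and $2l$.

Let $k=\nu(t)$. By (14) and the first two consequences above, $t\lesssim e^{O(\Gamma_k)}$, so $\Gamma_k$ is large when $t$ is. For large $\Gamma_k$ the three consequences give

$$\varepsilon\mu_{2,k}\,e^{(1-O(\varepsilon))N\Phi(g_k)}\lesssim t\lesssim e^{(1+\varepsilon)N\Phi(g_k)} .$$

The prefactor is only a power of $\Gamma_k$. The lower bound also shows that the exit from $\mathcal A$ occurs later than $e^{\sigma N}$. We have proved:

*For every $\varepsilon>0$ there is a $t_0$, independent of $N$, such that typically the system is in $\mathcal A$ and*

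$$\left|\frac{N\,\Phi(\Gamma(t)/N)}{\log t}-1\right|\le\varepsilon\qquad\text{for all }t_0\le t\le e^{\sigma N}.\tag{17}$$

Equivalently, $\mu_2(t)$ is asymptotic to

$$\bar\mu(t)=B\,[N\bar g(t)]^{-1/\gamma},\qquad \Phi(\bar g(t))=\frac{\log t}N .\tag{18}$$

For $\log t\ll N$ this is the leading law $\mu_2\simeq B(\log t)^{-1/\gamma}$ of [1]. For $\log t\asymp N$ it differs from that law by a finite factor, because $\Phi(g)<g$.

## 5. Effective temperature at equal times

Couple a field to an observable $\mathcal O$. In a given configuration the instantaneous response is $NA\beta\langle 1_{\xi>0}|\mathcal O'-\mathcal O|^2\rangle_{\rm acc}$, where the average is over one accepted move. The diffusion coefficient is $\frac12NA\langle|\mathcal O'-\mathcal O|^2\rangle_{\rm acc}$. Their ratio is the equal-time FD temperature,

$$\Theta=\frac{\langle|\mathcal O'-\mathcal O|^2\rangle_{\rm acc}}{2\beta\,\langle1_{\xi>0}|\mathcal O'-\mathcal O|^2\rangle_{\rm acc}} .$$

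For $\mathcal O=\sum_ix_i$, the observable of [1], the increment is $y$. By section 3.3 it is independent of $\xi$ up to a relative error $O(\delta)$. For $\mathcal O=\mathbf u$, equations (5) and (7) give

$$\mathbb E\big[\,|\mathbf u'-\mathbf u|^2\mid y,z\big]=2Nv(1-\kappa)\,[1+O((1+|z|)/\Gamma)].$$

The probability of $\xi>0$ is $p/\beta+O(\delta)$. In both cases, therefore, uniformly on $\mathcal A$,

$$\Theta=\frac{1+\kappa(g)}2\,T_e+O(\delta).\tag{19}$$

As $\Gamma\to\infty$ we have $\delta=o(\mu_2)+o(g)$. Together with (17), this gives two sharp thresholds for $t\to\infty$:

$$\Theta-T_e=o(\mu_2)\iff\log t\ll N^{\gamma/(1+\gamma)},\qquad \Theta-T_e=o(1)\iff\log t\ll N .\tag{20}$$

The first precision is the one reached in [1] at $N=\infty$, where it resolves the time dependence of $T_e$.

## 6. Two-time variables and the fluctuation-dissipation relation

We consider the local correlation and the local integrated response,

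$$C(t,t')=\frac1N\sum_i\langle u_i(t)u_i(t')\rangle,\qquad \chi(t,t')=\frac1N\sum_i\frac{\partial\langle u_i(t)\rangle}{\partial H_i}\Big|_{H_i=0}.$$

Here the perturbation $-\sum_iH_iu_i$ is switched on at time $t'$, and the averages run over all histories.

Write $\nu=\nu(t)$ and $\nu'=\nu(t')$. Conditionally on the history of $(m,v)$, equation (5) shows that $\mathbf u_k\cdot\mathbf u_\nu/N$ has mean

$$Q_k=\sqrt{v_kv_\nu}\,P_k,\qquad P_k=\prod_{i=k+1}^\nu\hat\kappa_i .$$

We obtain the response by differentiating the weight of a history, as in [13]. Each accepted uphill move contributes $\beta(\mathbf u_k-\mathbf u_{k-1})$ to the logarithmic derivative. The wait in state $k$ contributes $\beta\tilde\tau_kb_k\mathbf u_k$, where $\tilde\tau_k\le\tau_k$ is the part of $\tau_k$ spent in $(t',t]$ and

$$b=\big\langle1_{\xi>0}\,(1-\sqrt{v'/v}\,\hat\kappa)\big\rangle_{\rm acc}.$$

Thus, exactly at finite $N$,

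$$C=\langle Q_{\nu'}\rangle,\qquad \chi=\beta\Big\langle\sum_{k=\nu'+1}^\nu1_{\xi_k>0}(Q_k-Q_{k-1})+\sum_{k=\nu'}^\nu\tilde\tau_kb_kQ_k\Big\rangle .\tag{21}$$

Atypical histories are negligible in (21). On every history $m_0<v\le N$, so (6) gives $1-\hat\kappa\ge N^{-O(1)}$. Hence $\sum_kQ_k$ and $|b_k|$ are at most $N^{O(1)}$. Also,

$$\mathrm{Prob}\Big(\max_{k\le\nu}\tau_k>s\Big)\le(1+Nt)e^{-s}.$$

So the averaged quantities have second moments $N^{O(1)}$, and the Cauchy–Schwarz inequality bounds the atypical part by $e^{-N^c}$.

We may therefore use the results of section 4 and assume $\tau_k\le N^{4\eta}$. On $\mathcal A$, section 3.3 gives $\beta b=p(1-\kappa)[1+O(\delta)]$.

### 6.1 Subexponential ages

Let $\beta_e=1/\max(T_e,T)$, which equals $1/T_e$ on $\mathcal A$. We prove:

*Uniformly for $t_0\le t\le e^{\sigma N}$ and $0\le t'\le t$,*

$$\chi(t,t')=\Big\langle\frac1N\int_{t'}^t\beta_e(s^-)\,\mathbf u(t)\cdot d\mathbf u(s)\Big\rangle+O\Big((\log t)^{6\eta-1}+N^{9\eta}\sqrt{\frac{\log t}N}\Big).\tag{22}$$

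This is the integrated form of $G(t,t')=\partial_{t'}C(t,t')/T_e(t')$, with $G$ the impulse response. The first error term is $o(\mu_2)$, and the second vanishes as $N\to\infty$ at fixed $t$.

By (21), the difference between $\chi$ and the first term of (22) is the average of

$$\sqrt{v_\nu}\sum_{k=\nu'+1}^\nu P_kM_k+O(g_\nu N^{4\eta}).\tag{23}$$

The error in (23) comes from the two incomplete waits, and

$$M_k=(\beta1_{\xi_k>0}-\beta_{e,k-1})\big(\sqrt{v_k}-\hat\kappa_k\sqrt{v_{k-1}}\big)+\beta\tau_{k-1}b_{k-1}\hat\kappa_k\sqrt{v_{k-1}} .$$

Now use (7) and $\beta_e=p(1+\kappa)$. With parameters taken in state $k-1$,

$$M_k=\sqrt v\,(1-\kappa)\big[\beta1_{\xi_k>0}-p+p\kappa(\tau_{k-1}-1)\big]+O\Big((1+\tau_{k-1})\Big(g\delta+\frac{1+|z_k|}N\Big)\Big).$$

The square bracket has zero mean under (12). So $M_k$ has conditional mean $O(g_{k-1}\delta_{k-1})$ and size $O(g_{k-1}N^{8\eta})$.

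Write $g,\Gamma,\delta$ for the values in state $\nu$. By section 4.1, the last $l\asymp N\mu_2$ states have $g_k\asymp g$. Hence

$$P_k\le e^{-cg\min(\nu-k,\,l)},\qquad gl\asymp\Gamma^{1-1/\gamma}.\tag{24}$$

Since $\sum_{k\le i}P_k(1-\hat\kappa_k)\le P_i$, the conditional means contribute $O(\delta+e^{-cgl})=O(\delta)$ to (23).

Let $\tilde M_k$ be $M_k$ minus its conditional mean. Apply Azuma's inequality to $\tilde M_k1_{g_{k-1}\le2^{-n}}$ for each of the $O(\log N)$ relevant integers $n$. Since $g_k\le2g$, typically

$$\Big|\sum_{k=i}^\nu\tilde M_k\Big|\lesssim gN^{9\eta}\sqrt{\nu-i+1}\qquad\text{for all }i\le\nu .$$

The union bound covers all possible values of $\nu$, so its randomness causes no difficulty. The $P_k$ increase to one. Summation by parts and (24) bound the remaining part of (23) by

$$O\big(gN^{9\eta}(g^{-1/2}+\sqrt N\,e^{-cgl})\big)=O(N^{9\eta}\sqrt g).$$

As $\Gamma\asymp\log t$, this proves (22).

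The same argument applies with $1/T_*$ in place of $\beta_e$. One only adds $|T_e-T_*|\lesssim\mu_2+|\phi|$ to $\delta$. For $t\to\infty$ with $\log t\le N^{1-20\eta}$, this gives

$$\sup_{t'\le t}\Big|\chi(t,t')-\frac{C(t,t)-C(t,t')}{T_*}\Big|\to0 .\tag{25}$$

### 6.2 Exponential and nearly exponential ages

Let now $N^{1-20\eta}\le\log t\le\sigma N$. We evaluate $\kappa,p,q,\bar\xi,\alpha$ at the starred point with $g=\bar g(t)$.

**The limiting process.** Let $S_k$ be a random walk with steps $\xi_k$ of density (12), descending from $+\infty$. Its undershoot below any level is exponential with rate $p$. The walk from $+\infty$ is therefore well defined, and its law is invariant under shifts of the level.

Let $\zeta_k$ be an independent stationary centred Gaussian sequence with covariance $\alpha^{|k-i|}/[p(1+\alpha)]$. Put

$$U_k=S_k-\tfrac12\zeta_k^2,\qquad n_\ell=\min\{k:U_k<\ell\},\qquad F(d)=\mathbb E\,\kappa^{\,n_0-n_d}\quad(d\ge0).\tag{26}$$

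The walk visits each unit interval a bounded mean number of times. So the probability that $U$ passes below $\ell$ before $S$ passes below $\ell+s$ is $O(e^{-cs})$. The law of large numbers then gives $(n_0-n_d)/d\to1/\bar\xi$ in probability, uniformly in $g$. By shift invariance and the ergodic theorem,

$$\mathbb E(n_0-n_d)=d/\bar\xi .\tag{27}$$

**The result.** Define

$$d=\tfrac12\tilde K_*N\,[\bar\mu(t')-\bar\mu(t)],\tag{28}$$

with $d=\infty$ for $t'\le1$. On the scale where $C$ decays, $d$ is the energy released between the two times according to (18).

*Uniformly in $t'\le t$, and with primes on $F$ denoting right derivatives,*

$$C=m_0F(d)+o(1),\qquad \chi=m_0\Big[\frac{1-F(d)}{T_*}+F'(0)-F'(d)\Big]+o(1).\tag{29}$$

**Reduction to the limiting process.** Put $\bar E=N[h_{\min}(m_0+\bar\mu(t))-h_*]$. Consider the $O(N^{60\eta})$ moves that follow the first passage of $E_k-\bar E$ below $N^{60\eta}$.

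During these moves the parameters differ from their fixed values by relative amounts $N^{-\omega+O(\eta)}$, and $\delta\le N^{-\omega+O(\eta)}$. By section 3.3, we can couple the energy changes and the standardized $y_k$ to independent variables with the law (12) and the standard Gaussian law. The coupling fails with probability $N^{-\omega+O(\eta)}$.

Under this coupling $E_k-\bar E=S_k$. By (16), $\sqrt{N/\hat K_*}\,\phi_k$ follows, up to an error $N^{-\omega+O(\eta)}$, a linear recursion with coefficient $\alpha$ and Gaussian noise of variance $(1-\alpha)/p$. Its stationary solution is $\zeta_k$. The initial value is forgotten within $N^{40\eta}$ moves, long before $S_k$ has halved. From then on, (15) gives

$$\hat U_k\equiv\tfrac12\tilde K_*N[\mu_{2,k}-\bar\mu(t)]=U_k+O(N^{-\omega+O(\eta)}).$$

Near $\hat U=0$, the exponent $N\Phi(g)$ decreases in $\hat U$ with slope at least $N^{1/\gamma-O(\eta)}$ in modulus. By (14), a state with $\hat U>N^{-\omega/2}$ has mean lifetime below $te^{-N^{\omega/3}}$. A state with $\hat U<-N^{-\omega/2}$ has mean lifetime above $te^{N^{\omega/3}}$. By (27), the first passages below these two levels coincide, except with probability $O(N^{-\omega/2})$.

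Outside such an event, $\nu=n_0$ and $\tilde\tau_\nu$ is negligible. If $d\le N^{60\eta}/4$, the same reasoning gives $\nu'=n_d$, and $\tilde\tau_{\nu'}$ may be replaced by $\tau_{\nu'}$ when $\nu'<\nu$. For larger $d$, the additional moves are negligible by (24).

On typical histories the quantities averaged in (21) are at most $N^{O(\eta)}$, so all the exceptional events contribute $o(1)$. The $\tau_k$ are independent of $U$ and average to one. We obtain the first formula of (29), and

$$\frac\chi{m_0}=(1-\kappa)\,\mathbb E\sum_{n_d<k\le n_0}\kappa^{n_0-k}\big(\beta1_{\xi_k>0}+p\kappa\big)+o(1).\tag{30}$$

**Evaluation of the response.** Write the bracket in (30) as $p(1+\kappa)+(\beta1_{\xi_k>0}-p)$. The first part gives $[1-F(d)]/T_*$. The second part equals $-\pi'(\xi_k)/\pi(\xi_k)$, so it generates a shift of the step $\xi_k$.

The event $n_d<k\le n_0$ does not depend on $\xi_k$. On this event, adding $\varepsilon>0$ to $\xi_k$ replaces $n_0$ by $n_{-\varepsilon}$. Summing the geometric series, the second part becomes

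$$\lim_{\varepsilon\downarrow0}\frac1\varepsilon\,\mathbb E\Big[\big(\kappa^{n_{-\varepsilon}-n_0}-1\big)\big(1-\kappa^{n_0-n_d}\big)\Big]=\lim_{\varepsilon\downarrow0}\frac{F(\varepsilon)-1-F(d+\varepsilon)+F(d)}\varepsilon .\tag{31}$$

The limit exists by dominated convergence, because $|\pi(\xi-\varepsilon)/\pi(\xi)-1|\lesssim\varepsilon$ and the geometric weights sum to at most one.

By shift invariance, the increasing function $1-F$ is subadditive. Hence $F'(0)$ exists, and

$$\lambda\equiv-F'(0)=\sup_{d>0}\frac{1-F(d)}d,\qquad 0<\lambda\le\frac{1-\kappa}{\bar\xi}.\tag{32}$$

The upper bound follows from (27) and $1-\kappa^n\le n(1-\kappa)$. Then $F'(d)$ exists too, and (31) equals $F'(0)-F'(d)$. This proves (29).

### 6.3 Range of validity of a single effective temperature

The left side of (31) lies between $-\lambda$ and $0$, and it tends to $-\lambda$ as $d\to\infty$. If $g\to0$, then $\lambda=O(g)$ by (32). If $g$ stays away from zero, then $F(d)\le1/2$ for some fixed $d$, so $\lambda$ stays away from zero. Together with section 6.1, this gives the main result:

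*Let $N,t\to\infty$ with $t\le e^{\sigma N}$. The FD relation (25) at the thermodynamic effective temperature holds if and only if $\log t/N\to0$.*

For $\log t\asymp N$ the thermodynamic temperature is still $T_*+o(1)$. The equal-time temperature is $\Theta=T_*(1+\kappa)/2$. The response after full decorrelation is $m_0/T_+$, with $1/T_+=1/T_*-\lambda$. Thus

$$\Theta<T_*<T_+ .$$

Taking $g\to0$ and then $d\to\infty$ in the supremum (32) shows that $\lambda\sim(1-\kappa)/\bar\xi$. For small $g\simeq\log t/N$, the two FD temperatures are therefore

$$\Theta=T_*\,[1-2g+o(g)],\qquad T_+=T_*\Big[1+\frac{2T_*-T}{T_*-T}\,g+o(g)\Big].$$

## 7. Conclusions

The out of equilibrium thermodynamics of this model does not require the limit $N\to\infty$ to be taken first. The relaxation law and the local FD relation hold on every subexponential time scale, including those on which consecutive states have widely different lifetimes.

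Both change when $\log t$ is of order $N$. One accepted move then erases a finite fraction $1-\kappa$ of the correlation. The last few moves before the observation carry a finite part of the response, and they are biased downhill because they led to the current long-lived state. The term $F'(0)-F'(d)$ in (29) measures this bias.

The closest earlier analogue of this regime is the Barrat–Mézard trap model [14]. Its crossover from entropic to activated aging was studied in [15], and its FD relations, also for slowly decorrelating observables, in [16]. There the traps and the decorrelation per jump are postulated, whereas here they follow from the oscillator dynamics. The link between $T_e$ and the exponential law of energy changes at $N=\infty$ is discussed in [17].

Some cases remain open. For $T_*<2T$ our solution stops at $\log t=\sigma_*N$, where $\Theta$ reaches the bath temperature and the mean energy change per move vanishes. We have not treated later ages, nor $\gamma\le1$. For the total magnetization we have obtained the equal-time ratio (19), while the two-time results concern the local functions.
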